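\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cl}{\underline c}
\newcommand{\ch}{\overline c}
\newcommand{\umin}{u_{\min}}
\newcommand{\umax}{u_{\max}}

\title{A Short Proof of the Folk Theorem\\ for Selling Consumer Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A broker without commitment power offers one dataset per period to a producer whose cost he does not know. \citet{li} shows that, with patient players, the broker's equilibrium payoffs range from the market-clearing price to almost the commitment payoff. We give a shorter, self-contained proof under the same assumptions. We fix one finite menu, independent of the discount factor, and let the broker post its items in descending order. Each target payoff is reached by choosing where to start and raising the opening price. Because this cannot draw buyers away from the second-cheapest item, a single inequality secures the broker's incentives at all intermediate dates and for all targets.
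\end{abstract}

\section{Introduction}

A seller of data can screen buyers by withholding part of what he owns. If he may quote only one package at a time, he must spread this screening over several periods, and he may be tempted to abandon it halfway. The main theorem of \citet{li} says that patient parties can nevertheless sustain every level of revenue from the valuation of the least eager buyer up to nearly the commitment payoff.

The hard part of the theorem is the word ``every.'' One needs a continuum of equilibria at a single discount factor, and in each of them the broker must be willing to continue at every date. The original proof discretizes the optimal mechanism, solves recursively for prices that keep the cutoff types indifferent, and then deforms the vector of cutoffs. Datasets, prices and posteriors all move along the deformation, so both players' incentives have to be established again.

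We keep the offers fixed and let the producer sort herself. Take a finite menu of nested datasets that is almost optimal in the static problem, and post it from the most expensive item to the cheapest. Given a target payoff, retain the shortest final segment that earns at least the target. Then raise the first price of this segment. Once that price is prohibitive, the broker earns the delayed revenue of a still shorter segment, which is below the target. Some intermediate price therefore earns the target exactly.

The broker's incentives come almost for free. Whoever bought the second-cheapest item from the whole menu still buys it, because we have only removed or worsened her alternatives. The premium that these buyers pay lies ahead of the broker until the last period, and it outweighs a patient broker's cost of waiting. We never need to compute who buys when.

\subsection{Relation to Literature}

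The model and the theorem are due to \citet{li}, whose proof is the only one we know. We take three ideas from it: screening with shrinking datasets, using continuity to fill the payoff interval, and punishing a deviation by offering the same dataset again at the market-clearing price. We prove everything that we use from that paper. Our contribution is the fixed-menu construction and the revealed-preference check just described.

Supporting a path of offers by the threat of a low-profit continuation goes back, in bargaining, to \citet{ad}. Describing strategies by the path currently in force follows \citet{abreu}. \citet{akk} approach a static commitment payoff through sequential offers in veto bargaining.

On the static side, \citet{yang} studies the optimal sale of consumer data under commitment. Our upper bound on revenue is the virtual-surplus calculation of \citet{myerson}, which Li also uses. Our menu treats each increment of data as a separate market. This is the demand-profile method of \citet{wilson}; see \citet{bbhs} for the link between separate pricing and nested menus.

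\section{Model}
\label{sec:model}

We restate the simple-contract environment of \citet{li}.

\subsection{Primitives}

\paragraph{Consumers and producer.}
Consumer values $v$ have distribution $F$ on $\Omega=[\underline v,\overline v]$. The producer (she) privately observes her cost $c$, drawn from $G$ on $[\cl,\ch]$, where $0\le\cl<\ch<\overline v$. Both distribution functions are differentiable on their supports, and their densities $f$ and $g$ lie between two positive constants. The virtual cost $\phi(c)=c+G(c)/g(c)$ is strictly increasing. We write $F(A)$ for the measure of a set $A$.

\paragraph{Datasets.}
A dataset is a Borel set $B\subseteq\Omega$ that contains the \emph{core} $K=\{v\in\Omega:v\ge\ch\}$. Datasets are identified up to null sets and carry the metric $F(B\triangle B')$. The broker (he) supplies them at no cost, and type $c$ values $B$ at
\[
u(B,c)=\int_B(v-c)^+\dd F(v).
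\]
All valuations lie between $\umin:=u(K,\ch)>0$ and $\umax:=u(\Omega,\cl)$, and type $\ch$ values every dataset at $\umin$. If $B\supseteq B'$ and $0\le\lambda<1$, then
\begin{equation}
\label{eq:sc}
c\longmapsto u(B,c)-\lambda u(B',c)\quad\text{is continuous and strictly decreasing.}
\end{equation}
Indeed, this function integrates $(v-c)^+$ against a nonnegative weight that equals $1-\lambda$ on $K$, and $F(K)>0$.

We maintain Li's no-exclusion condition.

\begin{assumption}
\label{ass}
$\displaystyle\int_{v\ge c}\bigl(v-\phi(c)\bigr)\dd F(v)\ge0$ for all $c\in[\cl,\ch]$.
\end{assumption}

\subsection{Timing and Solution Concept}

At each date $t=0,1,\dots$ the broker posts one offer $(B,p)$. Prices belong to a sufficiently large compact interval; we need only that it contain $[\umin,\umax]$. If the producer accepts, the game ends with payoffs $\delta^tp$ to the broker and $\delta^t[u(B,c)-p]$ to the producer, where $\delta<1$. Otherwise play moves to the next date. Perpetual disagreement pays both players zero.

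An \emph{equilibrium} is a perfect Bayesian equilibrium in Borel strategies and beliefs: each player optimizes after every history, and the broker updates by Bayes' rule wherever it applies. The set of his equilibrium payoffs is $SE(\delta)$.

\section{Benchmarks}
\label{sec:bench}

A static mechanism assigns to each report $c$ a trade probability $q(c)$, a random dataset $B(c)$ and an expected payment $p(c)$. Reporting $c'$ gives type $c$ the payoff $q(c')\E[u(B(c'),c)]-p(c')$. The \emph{commitment payoff} $\pi(G)$ is the highest revenue $\int p\dd G$ among mechanisms in which truthful reporting is optimal and pays at least zero.

All we need to know about this benchmark is that a finite nested menu comes close to it.

\begin{proposition}[A Finite Menu]
\label{prop:menu}
For each $\epsilon>0$ there are $n\ge0$, datasets $K=B_0\subseteq\dots\subseteq B_n$ and prices $\umin=p_0<\dots<p_n\le\umax$ such that, when the producer picks one item $(B_k,p_k)$ from this menu,
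\begin{enumerate}
\item[(i)] almost every type has a unique best item, and each item is picked with positive probability;
\item[(ii)] the expected payment exceeds $\pi(G)-\epsilon$.
\end{enumerate}
\end{proposition}

The menu sells the core to everyone and treats each profile $v<\ch$ as an optional extra. At price $v-x>0$, this extra is bought by the types below $x$ and earns $(v-x)G(x)$. No mechanism beats pricing each extra optimally, and restricting $x$ to a fine grid loses little.

\section{Main Results}
\label{sec:main}

\begin{theorem}[{\citealp[Theorem 1]{li}}]
\label{thm}
Given $\epsilon>0$, there is $\underline\delta<1$ such that
\[
[\umin,\,\pi(G)-\epsilon]\subseteq SE(\delta)
\qquad\text{whenever }\underline\delta\le\delta<1.
\]
\end{theorem}

The proof uses one criterion for a sequence of offers to be played in equilibrium. A \emph{path} is a list of offers $(D_0,r_0),\dots,(D_N,r_N)$ with
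\[
D_0\supseteq\dots\supseteq D_N
\qquad\text{and}\qquad r_N=\umin,
\]
whose last offer is understood to repeat forever. Let $T(c)$ be the earliest date that maximizes $\delta^t[u(D_t,c)-r_t]$. The last offer gives every type at least zero, so $T(c)\le N$, and buying at $T(c)$ is at least as good as never buying. The \emph{revenue} of the path is $\E[\delta^Tr_T]$, with $c$ drawn from $G$.

\begin{proposition}[Self-Enforcing Paths]
\label{prop:path}
Let $0<\delta<1$. Suppose that, for every $t<N$, a path satisfies $r_t>\umin$ and
\begin{equation}
\label{eq:ic}
\E\bigl[\delta^{T-t}r_T\mid T\ge t\bigr]\ge\umin.
\end{equation}
Then its revenue belongs to $SE(\delta)$.
\end{proposition}

The conditioning event in \eqref{eq:ic} has positive probability, because types near $\ch$ lose money on every offer before date $N$. For $N=0$ there is nothing to check, so $\umin\in SE(\delta)$.

Behind Proposition~\ref{prop:path} is Li's punishment. If a deviating offer is followed by the same dataset at price $\umin$, the only thing left to charge for is one period of earlier access. By Assumption~\ref{ass}, this is best sold to everyone, so no deviation earns more than $\umin$.

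To obtain Theorem~\ref{thm}, we apply the criterion to the paths
\begin{equation}
\label{eq:family}
\Gamma_k(p):\qquad (B_k,p),\ (B_{k-1},p_{k-1}),\ \dots,\ (B_0,p_0),
\qquad p\in[p_k,\umax],
\end{equation}
cut from the menu of Proposition~\ref{prop:menu}. The choice of $k$ and $p$ sets the revenue. At date zero, \eqref{eq:ic} says only that this revenue is at least $\umin$. At later dates, the buyers of $(B_1,p_1)$ guarantee it. Appendix~\ref{sec:proofs} contains the complete proofs.

\section{Discussion}

\subsection{Comparison with the Original Proof}

Both proofs need a virtual-surplus bound and a punishment. Four other parts of the argument in \citet{li} disappear.
\begin{enumerate}
\item \emph{The price recursion.} Our menu prices do not depend on $\delta$. We assign no purchase dates in advance, so there are no indifference equations to solve and no chains of producer constraints to verify.
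\item \emph{The passage between the game and direct mechanisms.} We neither implement the optimal mechanism nor convert a dynamic outcome into a static one (Li's Proposition 1 and Corollary 1). Revenue converges to that of the menu because strict preferences survive slight discounting.
\item \emph{The deformation of cutoffs.} One price moves in place of the cutoffs, datasets and prices together. One inequality replaces the separate checks for the best equilibrium and for the dates up to, just after, and well after the moving cutoff.
\item \emph{The market-clearing lemmas.} We use no property of arbitrary equilibria (Li's Lemmas 1 and 2). The punishment is itself a path, so one verification covers play before and after a deviation.
\end{enumerate}
What we give up is an explicit list of the types who buy at each date, which the theorem does not require.

\subsection{Where the Assumptions Enter}

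Monotonicity of $\phi$ is used only to prove the upper bound \eqref{eq:bound} on $\pi(G)$. If it is dropped and Assumption~\ref{ass} is kept, the same proof gives Theorem~\ref{thm} with the right-hand side of \eqref{eq:bound} in place of $\pi(G)$. Apart from that bound, Assumption~\ref{ass} serves only to cap the payoff from a deviation.

\section{Conclusion}

For each $\epsilon$, one finite menu generates the whole payoff interval in Li's theorem. The equilibrium paths differ only in the item with which the broker opens and the price he asks for it. The prospect of selling the second-cheapest item keeps him on the path until he clears the market.

\appendix
\section{Proofs}
\label{sec:proofs}

\subsection{Proof of the Result in Section~\ref{sec:bench}}

\begin{proof}[Proof of Proposition~\ref{prop:menu}]
Let $\rho(v)=\max_{x\in[\cl,\ch]}(v-x)G(x)\ge0$.

\medskip\noindent\textbf{Step 1. An upper bound.}
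We show that
\begin{equation}
\label{eq:bound}
\pi(G)\le\umin+\int_{v<\ch}\rho(v)\dd F(v).
\end{equation}
Take a mechanism in which truthful reporting is optimal and gives type $c$ a payoff $U(c)\ge0$. The payoff from any fixed report is $1$-Lipschitz in the true cost, and differentiable because $F$ has no atoms. Hence the upper envelope $U$ is Lipschitz, with $U'(c)=-q(c)\E[F(B(c)\cap\{v\ge c\})]$ almost everywhere. Revenue is expected surplus less $\int U\dd G=U(\ch)-\int U'(c)G(c)\dd c$, so it is at most
\[
\int q(c)\,\E\left[\int_{B(c)\cap\{v\ge c\}}\bigl(v-\phi(c)\bigr)\dd F(v)\right]\dd G(c).
\]
Since $B(c)\supseteq K$, the inner integral is at most
\[
S(c):=\int_K\bigl(v-\phi(c)\bigr)\dd F(v)+\int_{v<\ch}\bigl(v-\phi(c)\bigr)^+\dd F(v).
\]
Assumption~\ref{ass} at $\ch$ and $\phi(c)\le\phi(\ch)$ give $S(c)\ge0$, so revenue is at most $\int S\dd G$. Exchange the order of integration and use
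\[
\int_{\cl}^{x}\bigl(v-\phi(c)\bigr)\dd G(c)=(v-x)G(x).
\]
Taking $x=\ch$ shows that the first term of $S$ contributes $\umin$. For the second term, $\{c:\phi(c)<v\}$ is empty or an interval starting at $\cl$, so $\int(v-\phi)^+\dd G\le\rho(v)$. This proves \eqref{eq:bound}.

\medskip\noindent\textbf{Step 2. The menu.}
Take a finite grid in $[\cl,\ch]$ that contains both endpoints and has gaps of at most $\epsilon/2$. For $v<\ch$, let $x(v)$ be the smallest maximizer of $(v-x)G(x)$ on the grid. Either $x(v)=\cl$, or the maximum is positive and $\cl<x(v)<v$. Rounding any $x<v$ up to the grid lowers $(v-x)G(x)$ by at most $\epsilon/2$, so
\begin{equation}
\label{eq:grid}
\bigl(v-x(v)\bigr)G\bigl(x(v)\bigr)\ge\rho(v)-\epsilon/2.
\end{equation}
Let $c_1>\dots>c_n$ be the values other than $\cl$ that $x(\cdot)$ takes on sets of positive measure. They lie in $(\cl,\ch)$. Put $A_i=\{v<\ch:x(v)=c_i\}$ and
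\[
B_k=K\cup A_1\cup\dots\cup A_k,
\qquad
p_k=\umin+\sum_{i=1}^k\int_{A_i}(v-c_i)\dd F(v).
\]
Because $v>c_i$ on $A_i$, prices strictly increase. For the same reason, the gain from replacing item $i-1$ by item $i$,
\[
\int_{A_i}\bigl[(v-c)^+-(v-c_i)\bigr]\dd F(v),
\]
is positive for $c<c_i$ and negative for $c>c_i$. With $c_0=\ch$ and $c_{n+1}=\cl$, item $k$ is therefore the unique best item for $c\in(c_{k+1},c_k)$. This gives (i). It also gives $p_k\le\umax$, since item $0$ pays every type at least zero. The $i$th price increment is paid with probability $G(c_i)$, so the expected payment is
\[
\umin+\int_{v<\ch}\bigl(v-x(v)\bigr)G\bigl(x(v)\bigr)\dd F(v).
\]
By \eqref{eq:bound} and \eqref{eq:grid}, this is at least $\pi(G)-\epsilon/2$, which gives (ii).
\end{proof}

\subsection{Proofs of the Results in Section~\ref{sec:main}}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
The players keep track of a \emph{current path}, initially the given one. The broker is to post its first offer. If he posts some other $(B,p)$, the current path at once becomes $(B,p),(B,\umin)$. The producer accepts if and only if $T(c)=0$ on the current path. After a rejection, the path advances by one date.

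\medskip\noindent\emph{Producer.}
After any history she expects the offers of the current path, and her rule stops at the earliest optimal date. It is thus a best response.

\medskip\noindent\emph{Beliefs.}
Type $c$ accepts when the current path satisfies
\[
u(D_0,c)-\delta^tu(D_t,c)\ge r_0-\delta^tr_t\qquad\text{for all }t\ge1.
\]
By \eqref{eq:sc}, all lower costs then accept too. So the set $J$ of types who reject every offer in a given history is empty or an interval ending at $\ch$. Let the belief $\beta$ be $G$ conditioned on $J$ if $J$ has positive probability, and the point mass at $\ch$ otherwise. This obeys Bayes' rule wherever it applies, and in both cases
\begin{equation}
\label{eq:belief}
\beta([\cl,x])\le G(x)\qquad\text{for all }x\in[\cl,\ch].
\end{equation}
The strategies are defined by countably many comparisons of continuous functions, so they and the beliefs are Borel.

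\medskip\noindent\emph{Broker.}
Complying is worth at least $\umin$ after every history. Before date $N$, absent a deviation, this is \eqref{eq:ic}. At all other histories the current path repeats a single offer priced at $\umin$, which every type accepts.

His payoffs are bounded and discounted, so his strategy is optimal provided that no one-shot deviation is profitable at any history \citep{blackwell}. Suppose he deviates once, to $(B,p)$, and write $p=\delta\umin+(1-\delta)z$. The types with $u(B,c)\ge z$ accept, and the rest pay $\umin$ one period later. He earns
\[
\delta\umin+(1-\delta)\,z\,\beta\bigl(\{c:u(B,c)\ge z\}\bigr).
\]
If no type accepts, this is below $\umin$. Otherwise the accepting types form an interval $[\cl,x]$ with $z\le u(\Omega,x)$, and \eqref{eq:belief} gives
\[
z\,\beta([\cl,x])\le u(\Omega,x)G(x)\le u(\Omega,\ch)G(\ch)=\umin.
\]
The second inequality holds because $u(\Omega,x)G(x)$ has derivative $g(x)\int_{v\ge x}(v-\phi(x))\dd F(v)$, which is nonnegative by Assumption~\ref{ass}. The deviation thus earns at most $\umin$.
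\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Proposition~\ref{prop:path} with $N=0$ gives $\umin\in SE(\delta)$ for all $\delta\in(0,1)$, so we may assume $\pi(G)-\epsilon>\umin$. Fix the menu of Proposition~\ref{prop:menu}; by (ii), $n\ge1$. For $1\le k\le n$, let $V_k(p)$ be the revenue of the path $\Gamma_k(p)$ in \eqref{eq:family}, and put $V_0(p_0)=\umin$.

\medskip\noindent\textbf{Step 1. Choosing the discount factor.}
Let $\mu(\delta)$ be the probability that the producer buys $(B_1,p_1)$ on the full path $\Gamma_n(p_n)$. A type with a unique best item in the menu buys that item on this path once $\delta$ is near one. By Proposition~\ref{prop:menu} and bounded convergence, as $\delta\to1$ the revenue $V_n(p_n)$ has a limit above $\pi(G)-\epsilon$, and $\mu(\delta)$ has a positive limit. Since $p_1>\umin$, there is $\underline\delta\in(0,1)$ such that every $\delta\in[\underline\delta,1)$ satisfies $V_n(p_n)\ge\pi(G)-\epsilon$ and
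\begin{equation}
\label{eq:slack}
\delta^n\bigl[\umin+\mu(\delta)(p_1-\umin)\bigr]\ge\umin.
\end{equation}
Fix such a $\delta$ and a target $w\in(\umin,\pi(G)-\epsilon]$.

\medskip\noindent\textbf{Step 2. Hitting the target.}
Let $k$ be the smallest index with $V_k(p_k)\ge w$, so that $1\le k\le n$. On $\Gamma_k(\umax)$, every type $c<\ch$ gets at most zero from the first offer and a positive payoff from the last. Almost every type therefore waits, and
\[
V_k(\umax)=\delta V_{k-1}(p_{k-1})<w\le V_k(p_k).
\]
At any $p$, \eqref{eq:sc} shows that at most one type is indifferent between two given dates in $\{0,\dots,k\}$. Almost every type's purchase date is thus locally constant in $p$, and $V_k$ is continuous by bounded convergence. Choose $p\in[p_k,\umax]$ with $V_k(p)=w$.

\medskip\noindent\textbf{Step 3. Enforcing the path.}
All prices on $\Gamma_k(p)$ except the last exceed $\umin$. Condition \eqref{eq:ic} holds at $t=0$ because $w>\umin$. Let $1\le t<k$. Then $(B_1,p_1)$ is offered, unchanged, at date $k-1\ge t$.

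For the producer, passing from $\Gamma_n(p_n)$ to $\Gamma_k(p)$ deletes the items above $k$, multiplies the payoffs from the others by a common positive factor, and makes item $k\ne1$ weakly worse. Every type who bought $(B_1,p_1)$ on the full path therefore still buys it. So, conditional on $T\ge t$, the broker is paid within $n$ periods, always receives at least $\umin$, and receives $p_1$ with probability at least $\mu(\delta)$. Now \eqref{eq:slack} gives \eqref{eq:ic}, and Proposition~\ref{prop:path} yields $w\in SE(\delta)$.
\end{proof}

\end{document}
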